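\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbb O}
\newcommand{\bK}{\mathbb K}
\newcommand{\KH}{\mathbb K\mathbf H^m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\dif}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\title{Quarter-pinched Einstein metrics joining real hyperbolic space to every hyperbolic space of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every complex, quaternionic or octonionic hyperbolic space $\KH$ is joined to real hyperbolic space by a path of complete Einstein metrics whose interior members are negatively curved and strictly $1/4$-pinched at every point. All Berger spheres with stretched Hopf fibres occur as their conformal infinities. The same pinching holds for a limiting metric invariant under the Iwasawa nilpotent group, which for $\bC\mathbf H^2$ is the one-loop deformed universal hypermultiplet metric. We also decide when these families obey the global bounds $-4<K<-1$. They do so except for $\bH\mathbf H^m$ with $m\ge15$.
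\end{abstract}

\section*{Introduction}

The non-compact symmetric spaces of rank one have large families of complete Einstein deformations \cite{GL,Bi}. For a metric of negative sectional curvature $K$, let
\[
\delta=\frac{\max K}{\min K}\in(0,1]
\]
be the pinching function, the extrema being taken over the planes at a given point. The spaces $\KH$, $\bK=\bC,\bH,\bO$, have $\delta\equiv\frac14$. Perturbation theory therefore does not tell us whether their deformations are quarter-pinched.

Cort\'es and Saha \cite{CS1} proved that $\frac14<\delta<1$ for the one-loop deformed universal hypermultiplet metric, which lies between $\bC\mathbf H^2$ and $\bR\mathbf H^4$. Their proof uses the explicit form of the metric and the splitting of $2$-forms in dimension four. The metric is of the type
\begin{equation}\tag{$*$}\label{ansatz}
g=\dif t^2+a(t)^2\hat g_{\cH}+b(t)^2\hat g_{\cV},
\end{equation}
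where $\hat g_\cH$ and $\hat g_\cV$ are the horizontal and vertical parts of a metric $\hat g$ on the Heisenberg group; see \cite{CS2} for its characterisation by symmetry.

Einstein metrics of this type exist in higher dimensions. Thompson \cite{T} constructed a cohomogeneity one Einstein metric between any non-real-hyperbolic Einstein solvmanifold and real hyperbolic space. For groups $N$ of Heisenberg type his metric has the form \eqref{ansatz}, and we call it $g_N$. One may also take for $\hat g$ the round metric on the total space of a Hopf fibration, and obtain metrics on a ball. For $\bK=\bC$ these are explicit \cite{P,PP}, and Matsumoto \cite{M} showed that they join the real and complex hyperbolic metrics and fill all Berger spheres. For $\bK=\bH$ they appear in the work of Chi \cite{C}; the underlying two-summand system was studied in \cite{Bo,W}. For $\bK=\bH,\bO$, Li \cite{Li} obtained non-positively curved fillings of homogeneous spheres by a continuity method, which can be continued until a plane of zero curvature appears. We have found no pinching theorem for these families in dimensions above four.

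In this paper we prove such a theorem for all $\KH$. We consider a path $(g_s)_{0\le s\le1}$ of Einstein metrics on the ball, running from the real hyperbolic metric to that of $\KH$. We show that $g_s$, $0<s<1$, and $g_N$, for $N$ the Iwasawa nilpotent group of $\KH$, are strictly quarter-pinched, see Theorem~\ref{main}. The main theorem of \cite{CS1} is the case of $g_N$ for $\bC\mathbf H^2$. In Section~\ref{secAs} we show that the $g_s$ fill all Berger spheres with stretched fibres and that $g_N$ is their limit at infinity as $s\to1$. The stronger global bounds $-4<K<-1$ turn out to depend on the dimension: they hold for $\bC\mathbf H^m$, for $\bO\mathbf H^2$, and for $\bH\mathbf H^m$ exactly when $m\le14$, see Theorem~\ref{global}. Finally, $g_N$ is negatively curved for every group of Heisenberg type, and quarter-pinched only for the Iwasawa groups, see Theorem~\ref{DR}.

We use no explicit formula for $a$ and $b$. Instead we find four combinations of curvature components and principal curvatures whose positivity is preserved by the Einstein equation. The new results are the curvature estimates and their consequences. We include the construction of the metrics because the estimates start from their initial expansions. Spheres with shortened fibres are not treated.

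\section{Computation of the curvature tensor}\label{secR}

The metrics $g_s$ and $g_N$ are defined in Section~\ref{secC}, with the Einstein constant of the symmetric metric of curvature $-4\le K\le-1$. Sections~\ref{secR}--\ref{secK} lead to the following theorem, which we restate as Theorem~\ref{mainrep}.

\begin{Th}\label{main}
Let $\KH$ be $\bC\mathbf H^m$ or $\bH\mathbf H^m$ with $m\ge2$, or $\bO\mathbf H^2$, and let $N$ be its Iwasawa nilpotent group. The complete Einstein metrics $g_s$, $0<s<1$, and $g_N$ satisfy $-4<K<0$ and
\[
\frac14+\frac{1-s}{10}<\delta<1\quad\text{for }g_s,\qquad\qquad \frac14<\delta<1\quad\text{for }g_N .
\]
For $g_N$, the function $\delta$ tends to $\frac14$ as $t\to-\infty$ and to $1$ as $t\to+\infty$.
\end{Th}

Let $(\Sigma,\hat g)$ be one of the following Riemannian submersions with totally geodesic fibres.
\begin{itemize}
\item[] $\epsilon=1$: the unit sphere in $\bK^m$ with its Hopf fibration.
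\item[] $\epsilon=0$: a simply connected group $N$ of Heisenberg type, fibred by the cosets of its centre.
\end{itemize}
Let $p$ and $q$ be the ranks of the horizontal and vertical distributions $\cH$ and $\cV$. For $\KH$ we have $q=\dim_\bR\bK-1$ and $p=(q+1)(m-1)$. Put
\[
n=p+q,\qquad \Lambda=p+4q,\qquad \kappa=\Lambda/n>1.
\]
The letters $X,Y$ denote horizontal vectors and $U,V$ vertical ones; their norms and scalar products refer to $\hat g$. Define
\[
\omega(X,Y)=\tfrac12[X,Y]^\cV,\qquad \ip{J_UX}{Y}=\ip{\omega(X,Y)}{U}.
\]
Then $J_U^2=-|U|^2$; for $\epsilon=0$ this is our normalisation of the Heisenberg type condition. In particular $p\ge q+1$. We shall need the property
\begin{equation}\tag{J}\label{J}
J_UJ_VX\in J_\cV X\qquad\text{for all $X$ and all }U\perp V .
\end{equation}
It holds for $\epsilon=1$. Indeed, it is vacuous for $\bC$; for $\bH$ the $J_U$ are the multiplications by imaginary quaternions; and for $\bO$ we have $J_\cV X=X^\perp$ if $X\ne0$. For $\epsilon=0$ it holds if and only if $N$ is the Iwasawa group of some $\KH$ \cite{CDKR}.

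For a metric \eqref{ansatz} put
\[
x=\frac{a'}a,\quad y=\frac{b'}b,\quad d=y-x,\quad z=\frac b{a^2},\quad u=\frac\epsilon{a^2},\quad v=\frac\epsilon{b^2},
\]
and
\begin{equation}\label{comp}
\begin{gathered}
\alpha=x'+x^2,\qquad \beta=y'+y^2,\qquad \gamma=y^2-v,\\
\mu=xy-z^2,\qquad \nu=x^2-u,\qquad \sigma=z^2-u,\qquad \tau=zd .
\end{gathered}
\end{equation}

\begin{Lem}\label{curv}
Let $Z_1=r\partial_t+X/a+U/b$, $Z_2=Y/a+V/b$ and $C=\frac12\ip{[J_U,J_V]X}{Y}$. Then
\begin{equation}\label{R}
\begin{split}
-g(R(Z_1,Z_2)Z_2,Z_1)={}&r^2(\alpha|Y|^2+\beta|V|^2)+\gamma|U\wedge V|^2+\mu|U\otimes Y-V\otimes X|^2\\
&+\nu|X\wedge Y|^2+3\sigma|\omega(X,Y)|^2-6\tau r\ip{J_VX}{Y}+6\sigma C .
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
We begin with the canonical variation $\hat g_\phi=\hat g_\cH+\phi\hat g_\cV$, cf.\ \cite[Chapter 9]{Be}. Let $\cK(\phi)$ be its unnormalised sectional curvature on $e_1=X+U$, $e_2=Y+V$. Extend the $e_i$ to commuting projectable fields. Then $\cK(\phi)$ is the sum of an expression linear in the metric and of
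\[
\hat g_\phi(\nabla_{e_1}e_2,\nabla_{e_1}e_2)-\hat g_\phi(\nabla_{e_1}e_1,\nabla_{e_2}e_2).
\]
The vertical part of $\nabla_{e_1}e_2$ is independent of $\phi$. Its horizontal part is the lift of the covariant derivative on the base minus $\phi(J_VX+J_UY)$. The same applies to $\nabla_{e_i}e_i$. Hence $\cK$ is a quadratic polynomial in $\phi$. Writing $M=U\otimes Y-V\otimes X$ and $\omega=\omega(X,Y)$, its leading coefficient is
\[
|J_VX+J_UY|^2-4\ip{J_UX}{J_VY}=|M|^2-6C .
\]
Its constant term is the curvature of the base, $\epsilon(|X\wedge Y|^2+3|\omega|^2)$. On the sphere $\cK(1)=|X\wedge Y|^2+|M|^2+|U\wedge V|^2$. On $N$, left-invariant fields satisfy $\nabla_{X+U}(Y+V)=\omega-J_VX-J_UY$, which gives $\cK(1)=|M|^2-6C-3|\omega|^2$. In both cases
\[
\cK(\phi)=\epsilon|X\wedge Y|^2+3(\epsilon-\phi)|\omega|^2+\epsilon\phi|U\wedge V|^2+\phi^2|M|^2-6\phi(\phi-\epsilon)C .
\]
A level set of $t$ carries the metric $a^2\hat g_{b^2/a^2}$. Its curvature on $\bar Z_1=Z_1-r\partial_t$ and $Z_2$ is thus
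\[
u|X\wedge Y|^2-3\sigma|\omega|^2+v|U\wedge V|^2+z^2|M|^2-6\sigma C .
\]
Its shape operator is $x\,\mathrm{id}+d\,\pi$, where $\pi$ is the vertical projection. The Gauss equation subtracts $x^2|X\wedge Y|^2+xy|M|^2+y^2|U\wedge V|^2$, which proves \eqref{R} for $r=0$. The Riccati equation gives the coefficient of $r^2$. Finally, on the level set $\nabla_U\pi=0$ and $g((\nabla_{X/a}\pi)Y/a,V/b)=-z\ip\omega V$, while $\nabla_X\pi$ is symmetric and interchanges $\cH$ and $\cV$. The Codazzi equation therefore gives $g(R(\bar Z_1,Z_2)\partial_t,Z_2)=-3\tau\ip\omega V$, and with it the term linear in $r$.
\end{proof}

Taking traces, we see that the Ricci tensor is diagonal and that $\mathrm{Ric}=-\Lambda g$ is equivalent to
\begin{equation}\label{E}
p\alpha+q\beta=\Lambda,\qquad \alpha+q\mu+(p-1)\nu+3q\sigma=\Lambda,\qquad \beta+(q-1)\gamma+p\mu=\Lambda .
\end{equation}
With $H=px+qy$, the last two equations read
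\begin{equation}\label{ode}
x'=\Lambda-Hx+(p-1+3q)u-2qz^2,\qquad y'=\Lambda-Hy+(q-1)v+pz^2 .
\end{equation}
If they hold, the contracted Bianchi identity says that $(p\alpha+q\beta-\Lambda)a^{2p}b^{2q}$ is constant. So \eqref{ode} implies \eqref{E} whenever $\alpha,\beta$ stay bounded and $a^pb^q\to0$ at one end of the interval.

\section{The metrics $g_s$ and $g_N$}\label{secC}

Let first $\epsilon=1$, and put
\[
\alpha_s=1+\frac{3q}n(1-s),\qquad \beta_s=4-\frac{3p}n(1-s).
\]
Then $p\alpha_s+q\beta_s=\Lambda$, $\beta_s-\alpha_s=3s$ and $\alpha_s-s=\kappa(1-s)$. The next lemma is an instance of the singular initial value problem of \cite{EW}. We prove it by the classical contraction argument.

\begin{Lem}\label{start}
For $s\in[0,1]$ there is an Einstein metric $g_s$ of the form \eqref{ansatz} near $0\in\bK^m$, with $t$ the Euclidean radius. It is analytic in the point and in $s$. The functions $\alpha,\beta,\gamma,\mu,\nu,\sigma$ are analytic in $t^2$, and at $t=0$
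\[
\alpha=\mu=\nu=\alpha_s,\qquad \beta=\gamma=\beta_s,\qquad \sigma=s,\qquad d/t=s .
\]
The metric $g_0$ has constant curvature $-\kappa$, and $g_1$ is the metric of $\KH$.
\end{Lem}

\begin{proof}
Write $\xi=t^2$, $a=te^{\xi A}$, $b=te^{\xi B}$, $x=t^{-1}+tP$ and $y=t^{-1}+tQ$. Let a dot denote $2\xi\,\dif/\dif\xi$. Then \eqref{ode} becomes $\dot A=P-2A$, $\dot B=Q-2B$ and
\begin{align*}
\dot P&=\Lambda-(n+1)P-(pP+qQ)-2(p-q-1)A-4qB+O(\xi),\\
\dot Q&=\Lambda-(n+1)Q-(pP+qQ)-4pA+2(p-q+1)B+O(\xi).
\end{align*}
For $\Psi=(A,B,P,Q)$ this has the form $\dot\Psi=L(\Psi-\Psi_s)+\xi\mathcal R(\xi,\Psi)$, where $\mathcal R$ is entire and $\Psi_s=\frac16(\alpha_s,\beta_s,2\alpha_s,2\beta_s)$. On the pairs $(pA+qB,pP+qQ)$ and $(B-A,Q-P)$ the map $L$ acts by
\[
\begin{pmatrix}-2&1\\-2(n-1)&-2n-1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}-2&1\\2(n+1)&-n-1\end{pmatrix}.
\]
Its eigenvalues are $-3,-2n,0,-n-3$, so $r^{-L/2}$ is bounded for $0<r\le1$. Consequently
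\[
\Psi(\xi)=\Psi_s+\frac\xi2\int_0^1r^{-L/2}\,\mathcal R(r\xi,\Psi(r\xi))\,\dif r
\]
has a unique holomorphic solution for small $|\xi|$ by contraction, and the solution is holomorphic in $s$. Substitution in \eqref{comp} gives the stated values.

The tensors $t^4\hat g_\cH$ and $t^4\hat g_\cV$ are polynomial on $\bK^m$. Indeed, their sum is $t^2g_{\rm eucl}-(t\,\dif t)^2$. For $\bC$ and $\bH$ we have $t^4\hat g_\cV=|\mathrm{Im}\sum\bar w_i\dif w_i|^2$. For $\bO$ the quadratic Hopf map $\bR^{16}\to\bR^9$ pulls the Euclidean metric back to $4(t\,\dif t)^2+4t^4\hat g_\cH$. Since $(a^2-t^2)/t^4$ and $(b^2-t^2)/t^4$ are analytic in $\xi$, the metric is analytic at $0$. It is Einstein by the remark after \eqref{ode}. By uniqueness, $a=b=\sinh(\sqrt\kappa\,t)/\sqrt\kappa$ for $s=0$, and $a=\sinh t$, $b=\sinh t\cosh t$ for $s=1$.
\end{proof}

Now let $\epsilon=0$. Together with $z'=z(y-2x)$, the equations \eqref{ode} form an autonomous system in $(x,y,z)$. Its stationary point $(1,2,1)$ is the Damek--Ricci space of $N$, which is $\KH$ in the Iwasawa case. The eigenvalues of the linearisation there are $-2(p+2q)$ and the two roots of
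\begin{equation}\label{lambda}
\lambda^2+(p+2q)\lambda-2\Lambda=0 .
\end{equation}
Let $\lambda$ be the positive root; note that $\lambda>2$ if $q>1$. The unstable manifold is a curve. One of its two branches satisfies, as $t\to-\infty$,
\begin{equation}\label{cusp}
(x,y,z)=(1,2,1)+e^{\lambda t}\bigl(q(\lambda+4),\,-p(\lambda+2),\,-(\lambda+2p+4q)\bigr)+O(e^{2\lambda t}),
\end{equation}
and the differential equation allows us to differentiate this expansion. Solving $a'=xa$ and putting $b=za^2$, we obtain an Einstein metric $g_N$. This is the metric of \cite{T}.

For $(p,q)=(2,1)$, the one-loop deformed metric of \cite{CS1} with parameter $c>0$ and radial coordinate $\varrho$ has the form \eqref{ansatz} with $z=\varrho(\varrho+c)^{1/2}(\varrho+2c)^{-3/2}<1$. Moreover $(x,y,z)\to(1,2,1)$ as $\varrho\to\infty$. It is therefore $g_N$.

\section{Monotonicity of the curvature}\label{secM}

For an Einstein metric \eqref{ansatz} define
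\begin{gather*}
\rho=\frac{\beta-\alpha}3,\qquad E=\frac{\gamma-\beta}p,\qquad f=\frac{\alpha-\nu}q,\qquad F=f-E,\qquad D=(n-1)F,\\
\eta=\mu-\nu,\qquad G=\nu-\sigma=x^2-z^2,\qquad W=3x\rho-3z^2d-(q-1)dE .
\end{gather*}

\begin{Lem}\label{ident}
The following identities hold:
\begin{gather}
\alpha-\mu=(q-1)E,\qquad \eta=E+qF,\qquad 3(\sigma-\rho)=(p-1)f+(q-1)E,\label{I1}\\
\gamma=\nu+3\sigma+2\eta-D,\qquad \mu+3\sigma=\beta+(p-1)f,\label{I2}\\
xd=\sigma+\eta,\qquad D=\frac{\sigma^2}{z^2}-d^2,\qquad \frac{\sigma^2}{z^2}\,G=x^2D+2\sigma\eta+\eta^2 .\label{I3}
\end{gather}
Furthermore $\alpha'=qW$, $\beta'=-pW$, $\gamma'=-2pyE$, $\nu'=2qxf$, $f'=W-2xf$, and
\begin{equation}\label{sys}
\begin{split}
E'&=-2yE+W,\qquad F'=-2xF+2dE,\qquad \sigma'=-2x\sigma+2z^2d,\\
W'&=-(nx+(q-2)d)W+12z^2(\sigma-\rho+\eta)+4(q-1)ydE .
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
Subtracting the first equation of \eqref{E} from the other two gives \eqref{I1}, and \eqref{I2} is a linear consequence. The first identity in \eqref{I3} follows from \eqref{comp}. By \eqref{I2} and \eqref{comp} we have $D=z^2-2u+v-d^2$, and $vz^2=u^2$ gives the second. The third follows from these two.

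We have $z'=z(y-2x)$, $u'=-2xu$ and $v'=-2yv$. Differentiating \eqref{comp} gives the formulas for $\gamma'$, $\nu'$ and $\sigma'$, as well as
\[
\mu'=y(\alpha-\mu)+x(\beta-\mu)-3z^2d=W+2(q-1)yE .
\]
The third equation of \eqref{E} now yields $\beta'=-pW$, and the first yields $\alpha'=qW$. The formulas for $E'$, $f'$ and $F'$ follow. Finally, using $3\rho'=-nW$ and $d'=3\rho-(x+y)d$, we find
\begin{align*}
W'={}&-(nx+(q-1)d)W+3\rho\bigl(\alpha-(q-1)E-x^2-3z^2\bigr)\\
&+3z^2d(4x-d)+(q-1)dE(4y-d).
\end{align*}
The factor multiplying $3\rho$ is $\mu-x^2-3z^2=xd-4z^2$. Hence the last three terms add up to $dW+12z^2(xd-\rho)+4(q-1)ydE$, and $xd=\sigma+\eta$.
\end{proof}

From now on $g$ is either $g_s$ with $0<s<1$ and $t>0$, or $g_N$. In the second case we read $\alpha_s$, $\beta_s$ as $1$, $4$.

\begin{Prop}\label{pos}
The functions $W,E,F,\sigma,x,d,\rho$ are positive. The solution exists up to $t=+\infty$, so that $g_s$ is a complete metric on $\bK^m$ and $g_N$ is a complete metric on $\bR\times N$.
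\end{Prop}

\begin{proof}
For $g_s$, Lemma~\ref{start} shows that $E$ and $F$ vanish at $t=0$. Write $E=E_0t^2+O(t^4)$. By \eqref{sys},
\[
F=\tfrac s3E_0t^4+O(t^6),\qquad W=4E_0t+O(t^3).
\]
The coefficient of $t^2$ in the last identity of \eqref{I3} gives $s^2\kappa(1-s)=\frac{n-1}3sE_0+2sE_0$. Thus
\[
E_0=\frac{3\kappa s(1-s)}{n+5}>0 .
\]
For $g_N$ we have $pE=-y'$ and $qf=x'$, so \eqref{cusp} gives
\begin{equation}\label{EF}
E\sim\lambda(\lambda+2)e^{\lambda t},\qquad F\sim2\lambda e^{\lambda t},\qquad W\sim(\lambda+4)E .
\end{equation}
In both cases $W,E,F,\sigma,x,d$ are positive near the initial end.

As long as $W,E,F,\sigma$ are positive, \eqref{I1} gives $\eta>0$ and $\sigma>\rho$. Then $xd=\sigma+\eta>0$, so $x$, $d$ and $y$ stay positive. By \eqref{sys}, each of $W,E,F,\sigma$ then satisfies an inequality $\psi'\ge-c(t)\psi$ with $c$ continuous. None of them can therefore reach zero. The definition of $W$ now gives $x\rho>z^2d>0$.

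It follows that $\alpha_s<\alpha<\beta<\beta_s$. Since $a''=\alpha a$, $b''=\beta b$ and $a',b'>0$, the solution neither blows up nor degenerates in finite time. As $\hat g$ is complete, so is $g$.
\end{proof}

\begin{Cor}\label{ineq}
We have $\nu<\mu\le\alpha<\beta<\gamma$, $G>0$, and
\begin{gather}
\rho<\sigma\le z^2,\qquad 0<D<\sigma,\qquad 0<\eta\le(p-1)f<3\sigma,\label{Q1}\\
\sigma(G-D-2\eta)\ge GD+\eta^2,\quad\text{with equality for }g_N,\label{Q2}\\
0<3\tau\le\eta+\sqrt{3\sigma(3\rho+\eta)} .\label{Q3}
\end{gather}
The functions $\nu$ and $G$ increase strictly, and $\gamma$ and $\mu+3\sigma$ decrease strictly.
\end{Cor}

\begin{proof}
The ordering and \eqref{Q1} follow from \eqref{I1}, \eqref{I3} and $\eta\le qf\le(p-1)f$. The last identity in \eqref{I3} gives $G>0$. It also gives \eqref{Q2}, because $\sigma\le z^2$ and $x^2\ge\nu=\sigma+G$, with equalities if $\epsilon=0$.

From $z^2d<x\rho$ we get $\tau^2<\rho xd=\rho(\sigma+\eta)$. The square of the right-hand side of \eqref{Q3} is at least
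\[
9\rho\sigma+3\sigma\eta+6\eta\sqrt{\rho\sigma}\ge9\rho(\sigma+\eta).
\]
Finally, $\nu'>0$, $\gamma'<0$, $\sigma'<2x(\rho-\sigma)<0$, and $(\mu+3\sigma)'=-W-2(p-1)xf<0$ by \eqref{I2}.
\end{proof}

\section{Asymptotics and conformal infinity}\label{secAs}

\begin{Prop}\label{asym}
As $t\to+\infty$, the sectional curvatures of $g_s$, $0<s<1$, and of $g_N$ tend to $-\kappa$. For $0\le s<1$ the metric $g_s$ is conformally compact of class $C^2$, with conformal infinity $[\hat g_\cH+\phi_s\hat g_\cV]$. The map $s\mapsto\phi_s$ is continuous from $[0,1)$ onto $[1,\infty)$.
\end{Prop}

\begin{proof}
The function $\alpha>1$ increases and $\beta<4$. The Riccati equations for $x$ and $y$ give $\liminf x>1$ and $\limsup y\le2$, so $z$ decays exponentially. By \eqref{Q1} and \eqref{I3}, the functions $\rho,\sigma,\eta,f,E,d,u$ are all $O(z^2)$. Since $\alpha=\kappa-3q\rho/n$, it follows that $\alpha,\beta,\gamma,\mu,\nu,x^2,y^2$ equal $\kappa+O(z^2)$, and $\tau\to0$. The first claim now follows from \eqref{R}. Moreover, with $\theta=e^{-\sqrt\kappa\,t}$, both $\theta a$ and $\theta b$ have positive limits. Put $\phi_s=\lim b^2/a^2$.

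The functions $a^2u$, $a^2v$ and $a^2z^2$ converge. By \eqref{ode}, $(a^2d)'+(H-2x)a^2d$ is a linear combination of them. As $H-2x\to(n-2)\sqrt\kappa>0$, the function $a^2d$ converges too. By \eqref{I3} and \eqref{I1}, so do the products of $a^2$ with $\eta,D,E,f,\rho$, and hence with $\alpha-\kappa$, $\beta-\kappa$, $x-\sqrt\kappa$ and $y-\sqrt\kappa$. Therefore
\[
\partial_\theta^2(\theta a)=\theta^{-1}a\,(\alpha/\kappa-x/\sqrt\kappa)
\]
has a limit at $\theta=0$, and the same holds for $b$. Thus $\theta^2g_s$ extends to a $C^2$ metric.

For $s\le s_1<1$ we have $x\ge\sqrt{\alpha_{s_1}}>1$ and $y\le2\coth2t$. So the exponential decay of $z$ is uniform in $s\le s_1$. Since $0\le(\log b^2/a^2)'=2d\le8z^2$, the limit $\phi_s$ is continuous and at least $1$. Clearly $\phi_0=1$. For each fixed $t$ we have $\phi_s\ge b(t)^2/a(t)^2$, which tends to $\cosh^2t$ as $s\to1$. Hence $\phi_s\to\infty$.
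\end{proof}

On compact sets $g_s$ converges to the metric of $\KH$ as $s\to1$. Far from the origin one sees $g_N$ instead.

\begin{Prop}\label{limit}
For $\frac12<s<1$ let $t_s$ be the time at which $\rho=\frac12$. As $s\to1$, the functions $x,y,z,u,v$ of $g_s$, shifted by $t_s$, converge locally uniformly to those of $g_N$ up to a shift, where $N$ is the Iwasawa group. Hence so do the curvature components \eqref{comp}.
\end{Prop}

\begin{proof}
The function $\rho$ decreases strictly from $s$ to $0$, and $\rho\equiv1$ for $s=1$. So $t_s$ is well defined and tends to $\infty$. We have $b\ge a\ge\sinh t$, $1<x<y\le2\coth2t$ and $z<x$. Thus every sequence $s\to1$ has a subsequence along which the shifted functions converge to an entire solution with $\epsilon=0$. The limit satisfies $1\le x\le y\le2$, $0\le z\le2$ and $z(0)^2\ge\rho(0)=\frac12$.

The function $2x-y=-(\log z)'\ge0$ is integrable at $-\infty$ and has bounded derivative, so it tends to $0$. Hence $x\to1$ and $y\to2$, and then $z\to1$ by \eqref{ode}. The solution is non-constant and has $z\le1$, so it is the branch \eqref{cusp}. The condition $\rho(0)=\frac12$ fixes the shift.
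\end{proof}

\section{Sectional curvature and pointwise pinching}\label{secK}

The following algebraic lemma replaces the four-dimensional argument of \cite{CS1}. Put $h=\nu+3\sigma$. For a real number $k$ consider the conditions
\begin{align}
3\tau&\le\sqrt{(\alpha-k)(\mu-k)}+\sqrt{(\beta-k)(h-k)},\label{C1}\\
3\sigma&\le|\mu-k|+\sqrt{(\gamma-k)(h-k)} .\label{C2}
\end{align}

\begin{Lem}\label{alg}
Suppose that \eqref{C1} and \eqref{C2} hold at a point.
\begin{enumerate}
\item[(i)] If $k\ge\max\{\gamma,h\}$, then $K\ge-k$ there.
\item[(ii)] If $k\le\nu$ and \eqref{J} holds, then $K\le-k$ there.
\end{enumerate}
For $q=1$, condition \eqref{C2} may be omitted. Without \eqref{J}, part (ii) remains true if \eqref{C2} is assumed with $\nu$ in place of $h$.
\end{Lem}

\begin{proof}
Every plane has a basis $Z_1,Z_2$ as in Lemma~\ref{curv}. Adding a multiple of $Z_2$ to $Z_1$, we may assume $U\perp V$. Then $Y$, $J_VY$ and $J_UJ_VY$ are mutually orthogonal. Let $c_1$ and $c_2$ be the components of $X$ along the unit vectors in the directions of $J_VY$ and $J_UJ_VY$, with $c_i=0$ if the corresponding vector vanishes. Then
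\begin{gather*}
\ip{J_VX}Y=-c_1|V||Y|,\qquad C=-c_2|U||V||Y|,\qquad |X|^2\ge c_1^2+c_2^2,\\
|X\wedge Y|^2\ge(c_1^2+c_2^2)|Y|^2,\qquad |X\wedge Y|^2\ge|\omega(X,Y)|^2\ge c_1^2|Y|^2 .
\end{gather*}
Here we used that $|\omega(X,Y)|$ is $|Y|$ times the length of the projection of $X$ to $J_\cV Y$. Under \eqref{J} we also have $|\omega(X,Y)|^2\ge(c_1^2+c_2^2)|Y|^2$.

The quantity $|Z_1\wedge Z_2|^2$ is the right-hand side of \eqref{R} with $\alpha=\beta=\gamma=\mu=\nu=1$ and $\sigma=\tau=0$. In case (ii) we conclude that $(-K-k)|Z_1\wedge Z_2|^2$ is at least
\begin{align*}
&\Bigl[(\alpha-k)r^2|Y|^2+(\mu-k)c_1^2|V|^2+(\beta-k)r^2|V|^2+(h-k)c_1^2|Y|^2-6\tau|rc_1||V||Y|\Bigr]\\
+&\Bigl[(\mu-k)\bigl(|U|^2|Y|^2+c_2^2|V|^2\bigr)+(\gamma-k)|U|^2|V|^2+(h-k)c_2^2|Y|^2-6\sigma|c_2||U||V||Y|\Bigr].
\end{align*}
In each bracket, apply the inequality of arithmetic and geometric means to the first two squares and to the next two. The brackets are then non-negative by \eqref{C1} and \eqref{C2} respectively. If $q=1$, then $|U||V|=0$, and the second bracket is non-negative in any case. Without \eqref{J} the same estimate holds with $\nu$ in place of $h$ in the second bracket.

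In case (i) we use
\[
(k-\nu)|X\wedge Y|^2-3\sigma|\omega(X,Y)|^2\ge(k-h)(c_1^2+c_2^2)|Y|^2 .
\]
It bounds $(K+k)|Z_1\wedge Z_2|^2$ from below by the same two brackets, with $\alpha-k,\dots,h-k$ replaced by their absolute values.
\end{proof}

\begin{Prop}\label{bounds}
Put $k_+=\max\{\gamma,\mu+3\sigma\}$. Then $-K\le k_+<\beta_s\le4$. Condition \eqref{C1} holds for every $k\le\nu$. If \eqref{J} holds and $\ell\ge0$ satisfies
\begin{equation}\label{Phi}
\Phi(\ell):=3\sigma(4\ell+4\eta-D)-D\ell-\eta^2\ge0,
\end{equation}
then $-K\ge\nu-\ell$. In particular, \eqref{J} implies $-K\ge k_-:=\nu-D/3$.
\end{Prop}

\begin{proof}
Let $k=k_+$. We have $\mu+3\sigma=h+\eta$, and $\mu+3\sigma\ge\beta+\eta$ by \eqref{I2} and \eqref{Q1}. Hence
\[
k-\beta\ge\eta,\qquad k-h\ge\eta,\qquad k-\alpha\ge3\rho+\eta,\qquad k-\mu\ge3\sigma .
\]
So \eqref{C2} holds, and \eqref{C1} follows from \eqref{Q3}. Thus $-K\le k_+$. By Corollary~\ref{ineq}, $k_+$ decreases strictly from its initial value $\beta_s$.

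Now let $k=\nu-\ell$ with $\ell\ge0$. Then
\[
\alpha-k\ge\mu-k\ge\eta,\qquad \beta-k\ge3\rho+\eta,\qquad h-k\ge3\sigma,
\]
so \eqref{C1} again follows from \eqref{Q3}. By \eqref{I2},
\[
(\gamma-k)(h-k)-\bigl(3\sigma-(\mu-k)\bigr)^2=(3\sigma+\ell+2\eta-D)(3\sigma+\ell)-(3\sigma-\ell-\eta)^2=\Phi(\ell).
\]
Hence \eqref{Phi} implies \eqref{C2}. Finally, $\Phi(D/3)=D(\sigma-D/3)+\eta(12\sigma-\eta)$ is positive by \eqref{Q1}.
\end{proof}

We can now prove Theorem~\ref{main}.

\begin{Th}\label{mainrep}
For every $\KH$, the metrics $g_s$, $0<s<1$, satisfy $-4<K<0$ and $\frac14+\frac{1-s}{10}<\delta<1$. The metric $g_N$ of the Iwasawa group satisfies $-4<K<0$ and $\frac14<\delta<1$, and its pinching tends to $\frac14$ as $t\to-\infty$ and to $1$ as $t\to+\infty$.
\end{Th}

\begin{proof}
Since $k_->\sigma-D/3>0$, Proposition~\ref{bounds} gives $-4<K<0$. By \eqref{I2} we have $k_+\le\nu+3\sigma+2\eta$, and by \eqref{Q2} we have $D+2\eta<G$. Therefore
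\[
4k_--k_+\ge3G-\tfrac43D-2\eta>\tfrac53G,\qquad\text{and so}\qquad \delta\ge\frac{k_-}{k_+}>\frac14+\frac{5G}{48}>\frac14 .
\]
For $g_s$, the function $G$ increases from $\kappa(1-s)$, and $5\kappa/48>1/10$. At the origin the claims follow by continuity, since $k_-\to\alpha_s$ and $k_+\to\beta_s<4$ there.

The numbers $-\alpha$ and $-\beta$ are sectional curvatures, so $\delta\le\alpha/\beta<1$. For $g_N$ the ratio $\alpha/\beta$ tends to $\frac14$ as $t\to-\infty$. The limit at $+\infty$ follows from Proposition~\ref{asym}.
\end{proof}

\section{Global pinching}\label{secG}

We now ask whether the curvature stays inside the range of the symmetric space. The quaternionic case needs one more preserved inequality.

\begin{Lem}\label{E2F}
If $q=3$, then $E>2F$.
\end{Lem}

\begin{proof}
Near the initial end this follows from the expansions in the proof of Proposition~\ref{pos}, since $\lambda>2$. By \eqref{I3} and $\sigma\le z^2$,
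\[
\eta+D\le d(x-d),\qquad z^2d^2\le\sigma(\sigma-D).
\]
In particular $x>d$, and
\[
d(x\sigma-z^2d)\ge\sigma(\eta+D)=(xd-\eta)(\eta+D)\ge d(xD+\eta d).
\]
Suppose that $E-2F$ has a first zero. There $\eta=5F$, $D=(p+2)F$ and $3(\sigma-\rho)=(3p+1)F$. Hence
\[
W=3(x\sigma-z^2d)-(3p+1)xF-4dF\ge(5x+11d)F .
\]
By \eqref{sys}, $(E-2F)'=W-12dF\ge(5x-d)F>0$ at that point, which is impossible.
\end{proof}

\begin{Th}\label{global}
For $\bC\mathbf H^m$, for $\bO\mathbf H^2$, and for $\bH\mathbf H^m$ with $m\le14$, the metrics $g_s$, $0<s<1$, and $g_N$ satisfy $-4<K<-1$. For $\bH\mathbf H^m$ with $m\ge15$, the metric $g_N$ and the metrics $g_s$ with $s<1$ close to $1$ have planes with $K>-1$, and $\sup K/\inf K<\frac14$.
\end{Th}

\begin{proof}
At the origin of $g_s$ we have $-K\ge\alpha_s>1$. Elsewhere $\ell:=\nu-1$ is positive, because $\nu$ increases from $\alpha_s\ge1$. If $q=1$, Lemma~\ref{alg} and Proposition~\ref{bounds} give $-K\ge\nu>1$.

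Let $q>1$. If $\Phi(\ell)>0$, then \eqref{Phi} also holds for slightly smaller $\ell$, and so $K<-1$. Substituting $\alpha=\nu+qf$, $\mu=\nu+\eta$ and $\sigma=\nu-G$ in the second equation of \eqref{E} gives $\Lambda\ell=q(3G-f-\eta)$. Hence
\begin{equation}\label{S}
\begin{gathered}
\Lambda(4\ell+4\eta-D)=S+12q(G-D-2\eta),\\
\text{where}\quad S=4q(3D+5\eta-f)+\Lambda(4\eta-D).
\end{gathered}
\end{equation}
Using \eqref{Q2} and $\Lambda\ell<3qG$, we obtain
\[
\Lambda\Phi(\ell)\ge3\sigma S+33qGD+(36q-\Lambda)\eta^2 .
\]
For $\bO\mathbf H^2$ we have $q=7$, $\Lambda=36$ and $\eta\ge f$, so all three terms are positive. For $q=3$ we have $\Lambda=p+12$, $D=(p+2)F$, $\eta=E+3F$ and $f=E+F$. Thus
\begin{equation}\label{SH}
S=(4p+96)E+(360+34p-p^2)F>(552+42p-p^2)F
\end{equation}
by Lemma~\ref{E2F}. If $m\le14$, then $p\le52$. The concave polynomial on the right is positive at $p=0$ and equals $32$ at $p=52$, and $\Lambda\le64<36q$. So $\Phi(\ell)>0$.

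Now let $q=3$ and $m\ge15$, so that $p\ge56$. In \eqref{R} take $r=0$, orthonormal $U,V$, a unit vector $X$, and $Y=-J_UJ_VX$. This plane has
\[
-4K=\gamma+2\mu+\nu-3\sigma=4+(4\ell+4\eta-D).
\]
For $g_N$, equality in \eqref{Q2} shows that $G-D-2\eta=O(e^{2\lambda t})$ as $t\to-\infty$. From \eqref{S}, \eqref{SH} and \eqref{EF} we get
\[
\frac{-4\Lambda(K+1)}F\longrightarrow(2p+48)(\lambda+2)+360+34p-p^2 .
\]
By \eqref{lambda} we have $\lambda<\frac52$, so the limit is less than $576+43p-p^2$, which is negative for $p\ge56$. Hence $K>-1$ on this plane when $t$ is sufficiently negative, while $\inf K=-4$. The statement for $g_s$ follows from Proposition~\ref{limit} and $\inf K=-\beta_s\to-4$.
\end{proof}

\section{Damek--Ricci spaces}

Damek--Ricci spaces are non-positively curved, and some of them have planes of zero curvature \cite{BTV}. The deformation $g_N$ removes all such planes.

\begin{Th}\label{DR}
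For every group $N$ of Heisenberg type, $g_N$ satisfies $-4<K<0$. It has $\delta\ge\frac14$ everywhere if and only if $N$ is the Iwasawa group of some $\KH$.
\end{Th}

\begin{proof}
The bound $K>-4$ is part of Proposition~\ref{bounds}. Since $\epsilon=0$, we have
\[
\mu+\sqrt{\gamma\nu}=2xy-z^2=3\sigma+2G+2\eta>3\sigma .
\]
So at each point \eqref{C2}, with $\nu$ in place of $h$, holds for small $k>0$. Condition \eqref{C1} holds by Proposition~\ref{bounds}. Lemma~\ref{alg} gives $K<0$.

The Iwasawa case is Theorem~\ref{mainrep}. Otherwise \eqref{J} fails. We can then choose orthonormal $U,V$, a vector $X$, and $Y\perp J_\cV X$ with $\ip{J_UJ_VX}Y=-1$. As $t\to-\infty$, the functions $\alpha,\mu,\nu,\sigma$ tend to $1$ and $\beta,\gamma$ tend to $4$. For $r=0$, formula \eqref{R} gives
\[
(-K-1)|Z_1\wedge Z_2|^2\longrightarrow3|U\wedge V|^2+3|\omega(X,Y)|^2+6C=-3 .
\]
Since $-\beta\to-4$ is also a sectional curvature, $\delta<\frac14$ for sufficiently negative $t$.
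\end{proof}

\end{document}
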